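\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoM}{Theorem~\ref{met}}
\newtheorem*{theoB}{Theorem~\ref{ban}}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Met{\operatorname{\bf Met}}
\newcommand\CMet{\operatorname{\bf CMet}}
\newcommand\Ban{\operatorname{\bf Ban}}
\newcommand\eps{\varepsilon}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\cv{\mathcal{V}}
\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\hL{\widehat{\Lambda}}

\begin{document}
\title[Completeness for enriched regular logic]
{Completeness and decidability for enriched regular logic over metric and Banach spaces}
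\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frobenius law can fail in the enriched regular logic of Rosick\'y and Tendas. We determine which deductions remain valid in the two main examples of this failure: metric spaces and Banach spaces, with the dense maps. We give finitary calculi which are complete for relational languages with finite discrete arities over $\Met$, and for countable theories with finite-dimensional arities and a finite-dimensional algebra of operations over $\Ban$. Both have the subformula property and, in contrast with ordinary regular logic, entailment is decidable. None of the three restrictions over $\Ban$ can be removed. For separable reflexive spaces, one further rule gives completeness over an arbitrary Banach algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rosick\'y and Tendas introduced in~\cite{RT} a regular logic over any base of enrichment $\cv$ with a factorization system $(\ce,\cm)$. Formulas denote $\cm$-subobjects, and existential quantification takes the image under a projection. Over the category $\Met$ of metric spaces and the category $\Ban$ of Banach spaces, with $\ce$ the dense maps, the formula $(\exists y)\psi(x,y)$ thus denotes the {\em closure} of the projection of $\psi$. Since dense maps are not stable under pullbacks, the Frobenius law
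$$\varphi(x)\wedge(\exists y)\psi(x,y)\ \vdash\ (\exists y)(\varphi(x)\wedge\psi(x,y))$$
is not valid \cite[Remark~4.14 and Example~4.15]{RT}, and the usual proof system for regular logic is unsound.

The semantics of enriched logic has since been developed further: disjunctions and accessibility are treated in~\cite{RT2}, and compactness is proved in~\cite{KT} for bases with well-behaved reduced products. On the side of deduction, there is an enriched Barr embedding theorem for regular epimorphisms over suitable regular bases~\cite{LT}, and a deductive system for a fragment of $2$-categorical logic~\cite{GT}. To our knowledge, no completeness theorem was available for the logic of~\cite{RT} in a case where the Frobenius law fails.

In this paper we prove such theorems for both $\Met$ and $\Ban$. We begin with ordinary relational languages, which can be interpreted over every base. Our calculus allows one to eliminate an existential quantifier only when the other hypotheses share no variable with the quantified formula.

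\begin{theoM}
For a regular theory $\TT$ and a sequent $\sigma$ in a relational language with finite discrete arities, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is derivable from $\TT$ using only their subformulas;
\item $\sigma$ is derivable from $\TT$;
\item $\TT$ entails $\sigma$ over every base satisfying Assumption~\ref{products};
\item $\TT$ entails $\sigma$ over $\Met$;
\item $\TT$ entails $\sigma$ over complete metric spaces.
\end{enumerate}
For finite $\TT$ these conditions are decidable.
\end{theoM}

The assumption in (3) asks that $(\ce,\cm)$ be proper and that $\ce$ be closed under finite products. So any deduction which fails over one such base already fails over $\Met$. Over sets the same entailment problem is undecidable~\cite{BV}.

Over $\Ban$ the terms are linear, and the logic speaks about closed subspaces of powers of a Banach space, their intersections and preimages, and the closures of their sums and images. We let a unital algebra $\Lambda$ of operations act, and give a calculus with five rules (Definition~\ref{rules}). Our main result is the following.

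\begin{theoB}
Let $\Lambda$ be finite-dimensional. For a countable theory $\TT$ and a sequent $\sigma$ over $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is derivable from $\TT$ using only their subformulas;
\item $\sigma$ is derivable from $\TT$;
\item $\TT$ entails $\sigma$ in every linear category with images;
\item $\TT$ entails $\sigma$ in Banach spaces;
\item $\TT$ entails $\sigma$ in separable Hilbert spaces.
\end{enumerate}
For finite $\TT$ and finitary formulas, these conditions can be decided with polynomially many arithmetic operations and zero tests.
\end{theoB}

This gives, for example, a decision procedure for diagram lemmas about Banach spaces in which exactness means that a kernel is the closure of an image (Example~\ref{diagrams}). The problem becomes undecidable if images are not closed up (Remark~\ref{exact}; compare~\cite{Li}), and also if one adds orthogonality of subspaces of a Hilbert space~\cite{F}.

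The hypotheses cannot be dropped. We show in Section~\ref{compact} that compactness fails for every infinite-dimensional Banach algebra $\Lambda$, for every infinite-dimensional arity, and for a theory of size $\aleph_1$ with $\Lambda=\CC$. In each case no sound finitary calculus is complete. Nonetheless, for separable reflexive spaces we obtain completeness over {\em any} Banach algebra, by allowing weak limits of terms and adding one rule for them (Theorem~\ref{refl}). Theorem~\ref{ban} is deduced from this. We do not know a comparable infinitary calculus for non-reflexive spaces, and we do not treat non-discrete arities over $\Met$.

The closest predecessor of Theorem~\ref{met} is the completeness theorem of Ghilardi and Marqu\`es~\cite{GM} for first-order logic with a closure operator on topological spaces, which continues the work of McKinsey and Tarski~\cite{MT}. Our restricted quantifier rule corresponds to the compatibility of closure with products used there. Their language is richer than ours; what we obtain for the regular fragment is complete metric models, the subformula property and decidability. The decision procedure in Theorem~\ref{ban} is a linear version of Skolem's procedure for lattices~\cite{S,C}. Our spaces of matrix coefficients are modelled on the Fourier--Stieltjes algebra~\cite{E} and on the representation theory of dual Banach algebras~\cite{D}, and meeting countably many requirements by finite extensions is a standard method of model theory~\cite{H}. The step which makes that method work for closed subspaces is Lemma~\ref{steps}.

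\section{Preliminaries}

As in~\cite{RT}, a {\em base} is a locally presentable symmetric monoidal closed category $\cv$ with an enriched factorization system $(\ce,\cm)$. We only consider {\em proper} systems, for which $\ce$ consists of epimorphisms and $\cm$ of monomorphisms. Then $\cm$ contains the regular monomorphisms, and the $\cm$-subobjects of an object form a complete lattice. Pullback $f^*$ along a morphism $f$ has a left adjoint $f_!$, given by the factorization.

A {\em structure} on an object $A$ interprets each relation symbol $R$ of arity $X\in\cv$ as an $\cm$-subobject $R_A$ of the power $A^X$, and each function symbol of arity $(X,Y)$ as a morphism $A^X\to A^Y$. The interpretation $\varphi_A$ of a formula uses equalizers for equations, pullbacks for substitution, meets for conjunctions, joins for disjunctions, and $\pi_!$ for existential quantification along a projection $\pi$. A sequent $\varphi\vdash\psi$ holds in $A$ if $\varphi_A\leq\psi_A$. A {\em theory} $\TT$ is a set of sequents, and it {\em entails} a sequent $\sigma$ if $\sigma$ holds in all its models.

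We call a formula {\em regular} if it is built from atomic formulas by finite conjunctions and existential quantifiers, nested in any way, and we call a theory regular if its formulas are. Without the Frobenius law this is more general than asking for positive-primitive formulas.

In $\Met$, and in its full subcategory $\CMet$ of complete spaces, maps are non-expanding and distances may be infinite. Banach spaces are complex, and the maps of $\Ban$ are the linear contractions. In all three cases $\ce$ consists of the maps with dense image, so the $\cm$-subobjects are the closed subspaces.

\section{Discrete arities and metric spaces}

In this section the language consists of relation symbols whose arities are natural numbers $n$, regarded as coproducts of $n$ copies of the unit. All formulas are regular.

\begin{assume}\label{products}
The factorization system on $\cv$ is proper, and $1_X\times e$ lies in $\ce$ for every object $X$ and every $e\in\ce$.
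\end{assume}

For a proper system, this holds if $\cv$ is cartesian closed, if $\cv$ is additive, or if $\ce$ is stable under pullbacks. It also holds for the dense maps in $\Met$, $\CMet$ and $\Ban$.

Identifying variables does not commute with taking closures, so we keep substitutions explicit. An {\em instance} of an $n$-ary formula $\varphi$ is an expression $\varphi[u]$, where $u$ is an $n$-tuple of variables, possibly with repetitions. If these lie in a finite set $z$, the instance is interpreted as the pullback of $\varphi_A$ along the induced map $A^z\to A^n$.

\begin{defi}
Formulas are generated as follows:
\begin{enumerate}
\item the relation symbols and the binary symbol $=$ are formulas;
\item if $\Gamma$ is a finite set of instances with variables among $x_1,\dots,x_n$, then $\bigwedge\Gamma$ is an $n$-ary formula;
\item if $\psi$ is $(n+k)$-ary, then $(\exists y)\psi$ is $n$-ary, where $y$ stands for the last $k$ places.
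\end{enumerate}
A {\em clause} $\Gamma\vdash\theta$ consists of a finite set $\Gamma$ of instances and an instance $\theta$ whose variables occur in $\Gamma$. It holds in $A$ if the meet $\Gamma_A$ of the members of $\Gamma$ is contained in $\theta_A$, as subobjects of $A^z$, where $z$ is the set of variables of $\Gamma$. We identify a sequent $\varphi\vdash\psi$ with the clause $\varphi[x]\vdash\psi[x]$, for a tuple $x$ of distinct variables.
\end{defi}

Given a set $P$ of clauses and a set $\Gamma$ of instances, let $P(\Gamma)$ be the set of consequences of $\Gamma$ in Horn logic with equality. This is the least set of instances which contains $\Gamma$ and $v=v$ for each variable $v$ of $\Gamma$, is closed under the substitution instances of the clauses in $P$, and is closed under replacing an occurrence of $v$ by $v'$ whenever it contains $v=v'$. Each member of $P(\Gamma)$ follows from a finite part of $\Gamma$, and a substitution $f$ of variables maps $P(\Gamma)$ into $P(f\Gamma)$.

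\begin{defi}
The clauses {\em derivable} from $\TT$ are generated by $\TT$ and the following axioms and rules.
\begin{enumerate}
\item[(Ax)] For $\varphi=\bigwedge\Gamma$, the clauses $\varphi[x]\vdash\theta$ with $\theta\in\Gamma$, and the clause $\Gamma,x_1=x_1,\dots,x_n=x_n\vdash\varphi[x]$. For $(\exists y)\psi$, the clause $\psi[x,y]\vdash((\exists y)\psi)[x]$.
\item[(Horn)] From a set $P$ of clauses infer $\Gamma\vdash\theta$ whenever $\theta\in P(\Gamma)$.
\item[($\exists$)] From $\Gamma,\psi[x,y]\vdash\theta$ infer $\Gamma,((\exists y)\psi)[x]\vdash\theta$, provided that the variables in $x,y$ are distinct, none of them occurs in $\Gamma$, and no variable of $y$ occurs in $\theta$.
\end{enumerate}
\end{defi}

Ordinary regular logic would allow $x$ to occur in $\Gamma$.

\begin{propo}\label{sound1}
Under Assumption~\ref{products}, every clause derivable from $\TT$ holds in all models of $\TT$.
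\end{propo}
\begin{proof}
The axioms hold by the definition of the interpretation. Since equality is interpreted by the diagonal, (Horn) is checked on generalized elements. The premise of ($\exists$) says that the composite
$$\Gamma_A\times\psi_A\longrightarrow\Gamma_A\times((\exists y)\psi)_A\longrightarrow A^z\times A^x$$
factors through the $\cm$-subobject $\theta_A$. The first map is in $\ce$, so by orthogonality the second also factors through $\theta_A$.
\end{proof}

Fix a theory $\TT$ and a sequent $\sigma=(\varphi_0\vdash\psi_0)$. Let $\Phi$ be the set of their subformulas, among which we always count $=$. Call a set of instances {\em separated} if no variable has two occurrences in it.

\begin{defi}
A set $P$ of clauses over $\Phi$ is {\em saturated} if it contains $\TT$ and the axioms for the formulas in $\Phi$, and if
\begin{equation}\label{sat}
\theta\in P(\Gamma,\psi[x,y])\quad\text{implies}\quad\theta\in P(\Gamma,((\exists y)\psi)[x])
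\end{equation}
whenever $(\exists y)\psi\in\Phi$, the set $\Gamma$ is a finite separated set of instances over $\Phi$, and the provisos of ($\exists$) hold.
\end{defi}

\begin{lemma}\label{forest}
If $P$ is saturated and $\psi_0[x^0]\notin P(\varphi_0[x^0])$, for a tuple $x^0$ of distinct variables, then $\TT$ has a complete metric model in which $\sigma$ fails.
\end{lemma}
\begin{proof}
Put $\Gamma_0=\{\varphi_0[x^0]\}$. To form $\Gamma_n$, for every instance $((\exists y)\psi)[u]$ in $P(\Gamma_{n-1})$ add to $\Gamma_{n-1}$ an instance $\psi[x,y]$ with its own fresh distinct variables. Each $\Gamma_n$ is separated. Let $f_n$ be the substitution which sends each new tuple $x$ to the corresponding $u$ and fixes the old variables. It is undefined on the new variables $y$. We claim that
\begin{equation}\label{retract}
\text{if }\theta\in P(\Gamma_n)\text{ and }f_n\theta\text{ is defined, then }f_n\theta\in P(\Gamma_{n-1}).
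\end{equation}
Indeed, $\theta$ follows from a finite part of $\Gamma_n$. Using~\eqref{sat} we replace the new instances $\psi[x,y]$ in that part, one at a time, by $((\exists y)\psi)[x]$; the set stays separated. Now $f_n$ maps all the hypotheses into $P(\Gamma_{n-1})$, which proves the claim.

Let $A_n$ be the set of variables of $\Gamma_n$ modulo the equations in $P(\Gamma_n)$. Each $\varphi\in\Phi$ defines on $A_n$ the relation formed by the classes of those $u$ with $\varphi[u]\in P(\Gamma_n)$. By~\eqref{retract}, $A_{n-1}$ is a subset of $A_n$ with the induced relations, and $f_n$ induces a partial retraction $r_n$ from $A_n$ onto $A_{n-1}$ which preserves the relations. Let $A_\infty$ be the union of the $A_n$, with relations $\varphi_\infty$.

Whenever $b\in A_n\setminus A_{n-1}$ and $r_n(b)$ is defined, join $b$ to its parent $r_n(b)$ by an edge of length $2^{-n}$. This makes $A_\infty$ a disjoint union of rooted trees. Give it the path metric, and let $A$ be its completion.

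On the trees whose root lies in $A_N$, the composite $\rho_N=r_{N+1}r_{N+2}\cdots$ is defined, takes values in $A_N$, and preserves the relations. It moves each point by less than $2^{-N}$. Two points at distance less than $2^{-N}$ are joined by edges created after step $N$, so they have the same image under $\rho_N$. Hence, for $a\in A$ and all large $N$, we can put $\rho_N(a)=\rho_N(b)$ for any $b\in A_\infty$ with $d(a,b)<2^{-N-1}$. Then $\rho_N(a)$ converges to $a$. It follows that a tuple $a$ lies in the closure $\overline{\varphi_\infty}$ if and only if
\begin{equation}\label{criterion}
\rho_N(a)\in\varphi_\infty\text{ for all large }N.
\end{equation}

Interpret each relation symbol $R\in\Phi$ as $\overline{R_\infty}$, and the others arbitrarily. We prove by induction that $\varphi_A=\overline{\varphi_\infty}$ for $\varphi\in\Phi$. This is clear for relation symbols and equality. If $\varphi=\bigwedge\Gamma$, the axioms say that $\varphi_\infty$ is the intersection of the relations given by the instances in $\Gamma$. Since $\Gamma$ is finite and $\rho_N$ acts coordinatewise, \eqref{criterion} gives the same for the closures. If $\varphi=(\exists y)\psi$, the projection of $\psi_\infty$ lies in $\varphi_\infty$ by the axioms. It is dense there: for $u\in\varphi_\infty$ and all large $n$, step $n$ adds $\psi[x,y]$ with $x$ within $2^{-n}$ of $u$. So the closure of the projection of $\psi_A$ is $\overline{\varphi_\infty}$.

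Since $P$ contains $\TT$, the structure $A$ is a model. The tuple $x^0$ lies in $(\varphi_0)_A$. It is fixed by every $\rho_N$ and is not in $(\psi_0)_\infty$, so by~\eqref{criterion} it is not in $(\psi_0)_A$.
\end{proof}

\begin{theo}\label{met}
For a regular theory $\TT$ and a sequent $\sigma$ in a relational language with finite discrete arities, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is derivable from $\TT$ using only their subformulas;
\item $\sigma$ is derivable from $\TT$;
\item $\TT$ entails $\sigma$ over every base satisfying Assumption~\ref{products};
\item $\TT$ entails $\sigma$ over $\Met$;
\item $\TT$ entails $\sigma$ over complete metric spaces.
\end{enumerate}
For finite $\TT$ these conditions are decidable.
\end{theo}
\begin{proof}
The implication $(2)\Rightarrow(3)$ is Proposition~\ref{sound1}, while $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)\Rightarrow(5)$ are immediate. The clauses derivable using only formulas in $\Phi$ form a saturated set, so $(5)\Rightarrow(1)$ follows from Lemma~\ref{forest}.

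Let now $\TT$ be finite, and let $r$ bound the arities in $\Phi$. Start with the set $P$ formed by $\TT$ and the axioms for $\Phi$. As long as~\eqref{sat} fails for some separated $\Gamma$ with at most $r+|\Phi|$ members, add to $P$ the clause $\Gamma,((\exists y)\psi)[x]\vdash\theta$, which is derivable. Up to renaming there are finitely many such clauses, and $P(\Gamma)$ is finite and computable for finite $P$ and $\Gamma$. So this process is effective and terminates.

We check that the resulting $P$ is saturated. Let $\theta\in P(\Gamma,\psi[x,y])$ be as in~\eqref{sat}. Let $\Gamma'\subseteq\Gamma$ consist of the at most $r$ members which share a variable with $\theta$, together with one instance of each formula occurring in $\Gamma$. As $\Gamma$ is separated, some substitution maps $\Gamma$ onto $\Gamma'$ and fixes $x$, $y$ and the variables of $\Gamma'$. Thus $\theta\in P(\Gamma',\psi[x,y])$, and~\eqref{sat} for $\Gamma'$ implies it for $\Gamma$. By Lemma~\ref{forest} and soundness, $\TT$ entails $\sigma$ exactly when $\psi_0[x^0]\in P(\varphi_0[x^0])$.
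\end{proof}

\section{Linear formulas}\label{linear}

We now turn to $\Ban$. In this section we put its logic in a form where conjunction and existential quantification are mirror images, and we introduce the calculus.

Fix a unital complex algebra $\Lambda$ and a set of relation symbols whose arities are natural numbers. A {\em term} $t\colon n\to m$ is an $m\times n$ matrix over $\Lambda$.

\begin{defi}
The {\em $n$-ary formulas over $\Lambda$} are generated as follows:
\begin{enumerate}
\item each $n$-ary relation symbol is a formula;
\item for a countable family of $n_i$-ary formulas $\varphi_i$ and terms $t_i\colon n\to n_i$, there is the {\em meet} $\bigwedge_i\varphi_i(t_i)$;
\item for a countable family of $n_i$-ary formulas $\varphi_i$ and terms $t_i\colon n_i\to n$, there is the {\em join} $\bigvee_i\exists_{t_i}\varphi_i$.
\end{enumerate}
A formula is {\em finitary} if all the families in it are finite. The unary empty meet and join are written $\top$ and $\bot$, and are counted as subformulas of every formula. A {\em sequent} $\varphi\vdash_t\psi$ consists of an $n$-ary $\varphi$, an $m$-ary $\psi$ and a term $t\colon n\to m$. We also write it as $\varphi(x)\vdash\psi(tx)$.
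\end{defi}

By a {\em linear category with images} we mean a $\CC$-linear category with finite limits and a proper factorization system, in which the $\cm$-subobjects of each object form a complete lattice. Every $\CC$-linear base is an example. So is the category of Banach spaces and bounded maps, with the closed subspaces as $\cm$-subobjects.

A {\em structure} in such a category is an object $A$ with a unital algebra homomorphism $\Lambda\to\operatorname{End}(A)$ and an $\cm$-subobject $R_A$ of $A^n$ for each $n$-ary symbol $R$. Meets and joins are interpreted as
$$\textstyle\bigwedge_i t_i^*(\varphi_i)_A\qquad\text{and}\qquad\bigvee_i (t_i)_!(\varphi_i)_A,$$
and $\varphi\vdash_t\psi$ holds if $t_!\varphi_A\leq\psi_A$. In a Banach space, a meet is an intersection of preimages, a join is the closed span of images, and $\bot$ says that $x=0$.

\begin{rem}
Let $\Lambda$ be finite-dimensional, with an algebra norm for which $\|1\|=1$. In the terminology of~\cite{RT}, a contractive action of $\Lambda$ is a function symbol of arity $(\CC,\Lambda)$ subject to equations, and $\Lambda=\CC$ gives the relational languages. Our finitary formulas are then equivalent to the regular formulas of~\cite{RT} with finite-dimensional arities.

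To see this, note that closed subspaces are unaffected by equivalent norms and non-zero scalar factors. A bounded action is contractive for the equivalent norm $\sup_{\|\lambda\|\leq1}\|\lambda a\|$. If $X$ has dimension $n$, then $A^X$ is $A^n$ with an equivalent norm, and up to scalar factors the terms of~\cite{RT} are the matrices over $\Lambda$. Their atomic formulas and conjunctions are finite meets, and their quantifier is $\exists_\pi$ for a projection $\pi$. Conversely, $\varphi(tx)$ is equivalent to $(\exists y)(\varphi(y)\wedge y=tx)$, and a finite join is equivalent to
$$\textstyle(\exists y_1\dots y_k)\big(\bigwedge_i\varphi_i(y_i)\wedge x=\sum_it_iy_i\big).$$
Our infinite meets and joins account for the countable conjunctions and disjunctions of~\cite{RT2}.
\end{rem}

\begin{defi}\label{rules}
The sequents {\em derivable} from $\TT$ form the least set which contains $\TT$ and satisfies:
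\begin{enumerate}
\item[(Id)] $\varphi\vdash_1\varphi$;
\item[(Cut)] if $\varphi\vdash_s\psi$ and $\psi\vdash_t\chi$, then $\varphi\vdash_{ts}\chi$;
\item[(Lin)] $\varphi\vdash_0\psi$; and if $\varphi\vdash_s\psi$ and $\varphi\vdash_t\psi$, then $\varphi\vdash_{s+ct}\psi$ for $c\in\CC$;
\item[(Meet)] $\chi\vdash_s\bigwedge_i\varphi_i(t_i)$ if and only if $\chi\vdash_{t_is}\varphi_i$ for all $i$;
\item[(Join)] $\bigvee_i\exists_{t_i}\varphi_i\vdash_s\chi$ if and only if $\varphi_i\vdash_{st_i}\chi$ for all $i$.
\end{enumerate}
\end{defi}

On finitary formulas each rule has finitely many premises.

\begin{propo}\label{sound2}
A sequent derivable from $\TT$ holds in all models of $\TT$ in every linear category with images.
\end{propo}
\begin{proof}
The sequent $\varphi\vdash_t\psi$ holds when the restriction of $t$ to $\varphi_A$ factors through $\psi_A$; this gives the first three rules. The last two follow from the adjunction $s_!\dashv s^*$, by which $s^*$ preserves meets and $s_!$ preserves joins.
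\end{proof}

\section{Reflexive models}

In this section we construct the models on which the completeness theorem rests. The construction works over any Banach algebra, for the following classes of modules.

\begin{assume}\label{class}
We fix a unital Banach algebra $\Lambda$ and a non-empty class $\ck$ of separable reflexive Banach spaces with a unital contractive action of $\Lambda$. The class is closed under isometric isomorphisms, countable $\ell_2$-sums, closed submodules, and quotients by closed submodules.
\end{assume}

One may take all such modules, or those which are Hilbert spaces. All direct sums below carry the $\ell_2$-norm, and we regard the vectors and covectors of a summand as vectors and covectors of the sum.

As in~\cite{RT}, we enlarge the terms to all natural operations. Let $\hL$ be the algebra of families $(m_E)_{E\in\ck}$ of bounded operators which commute with all bounded module maps. It receives a homomorphism from $\Lambda$. Its elements preserve closed submodules and act coordinatewise on sums. Each is uniformly bounded on $\ck$, since otherwise it would be unbounded on some $\ell_2$-sum. For the rest of this section, terms and formulas are taken over $\hL$; they can be interpreted in every structure whose underlying module is in $\ck$.

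\begin{defi}
For $E\in\ck$, a vector $x\in E^n$ and a covector $y\in(E^m)^*$, the {\em coefficient} $[x,y]$ is the linear functional $t\mapsto\langle tx,y\rangle$ on the terms $n\to m$. The {\em weak topology} on these terms is the one induced by all coefficients.
\end{defi}

Since $[x,y]+[x',y']=[x\oplus x',y\oplus y']$, the coefficients form a vector space. Hence a weakly closed subspace of terms is the common kernel of the coefficients which vanish on it. Put
$$\|w\|=\inf\{\|x\|\|y\| : w=[x,y]\}.$$
This is a seminorm: for the triangle inequality, rescale so that $\|x\|=\|y\|$ and $\|x'\|=\|y'\|$ before taking the sum.

The image of $\Lambda$ is weakly dense in $\hL$, so the new terms are limits of the old ones. Indeed, if $[x,y]$ vanishes on $\Lambda$, then $y$ vanishes on the closed submodule generated by $x$, which contains $\hL x$.

\begin{lemma}\label{dual}
Every bounded linear functional $F$ on the coefficients of terms $n\to m$ is evaluation at some term $s\colon n\to m$.
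\end{lemma}
\begin{proof}
For $E\in\ck$, the bilinear form $F[x,y]$ on $E^n\times(E^m)^*$ is bounded. By reflexivity it equals $\langle s_Ex,y\rangle$ for a bounded operator $s_E\colon E^n\to E^m$. For a bounded module map $f\colon E\to E'$ we have $[fx,y]=[x,y\circ f]$, and so $s_{E'}f=fs_E$. Thus the entries of $s$ lie in $\hL$.
\end{proof}

We add one rule to those of Definition~\ref{rules}:
\begin{enumerate}
\item[(Lim)] if $\varphi\vdash_s\psi$ for all $s$ in a set $S$, then $\varphi\vdash_t\psi$ for all $t$ in the weak closure of $S$.
\end{enumerate}
It is sound for structures on members of $\ck$, because $\varphi\vdash_t\psi$ holds in $A$ exactly when $[x,y](t)=0$ for all $x\in\varphi_A$ and all $y$ annihilating $\psi_A$.

Fix a countable theory $\TT$ and a sequent $\sigma$, and let $\Phi$ be the countable set of their subformulas. For $\varphi,\psi\in\Phi$, let $D(\varphi,\psi)$ be the set of terms $t$ such that $\varphi\vdash_t\psi$ is derivable from $\TT$, with (Lim), using only formulas in $\Phi$. This is a weakly closed linear subspace.

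We shall build a model from vectors which are meant to satisfy a formula, and covectors which are meant to vanish on one.

\begin{defi}
A {\em configuration} on $E\in\ck$ consists of a family of vectors $x\in E^n$, each labelled by an $n$-ary formula in $\Phi$, and a family of covectors $y\in(E^m)^*$, each labelled by an $m$-ary formula in $\Phi$, such that
\begin{equation}\label{orth}
[x,y]\text{ vanishes on }D(\varphi,\psi)\text{ if $x$ has label $\varphi$ and $y$ has label $\psi$.}
\end{equation}
An {\em $\eps$-extension} of it is a configuration on some $E\oplus E'$, with $E'\in\ck$, obtained by moving each member by less than $\eps$ while keeping its label, and adding finitely many new members.
\end{defi}

We write $\eta t$ for the composite of a covector $\eta$ with a term $t$.

\begin{lemma}\label{steps}
Consider a finite configuration on $E$, and let $\eps>0$.
\begin{enumerate}
\item Let $x$ be one of its vectors, labelled by $\varphi=\bigvee_i\exists_{t_i}\varphi_i$. There is an $\eps$-extension which does not move $x$, and has finitely many vectors $u_i$ labelled $\varphi_i$ and a tuple $v$ of vectors labelled $\bot$, with
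$$\textstyle\|x-\sum_it_iu_i-v\|<\eps.$$
\item Let $y$ be one of its covectors, labelled by $\psi=\bigwedge_i\psi_i(t_i)$. There is an $\eps$-extension which does not move $y$, and has finitely many covectors $\eta_i$ labelled $\psi_i$ and a tuple $\nu$ of covectors labelled $\top$, with
$$\textstyle\|y-\sum_i\eta_it_i-\nu\|<\eps.$$
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$. Let $y_1,\dots,y_r$ be all the covectors, with labels $\chi_1,\dots,\chi_r$, and concatenate them to a single covector $y\in(E^m)^*$. For $\alpha\in\Phi$, regard $D(\alpha)=\prod_bD(\alpha,\chi_b)$ as a weakly closed space of terms with $m$ rows. Let $W(\alpha)$ be the space of coefficients which vanish on it. For a vector $u$ labelled $\alpha$, condition~\eqref{orth} says that $[u,y]\in W(\alpha)$. Given $w\in W(\varphi_i)$, define the coefficient $t_iw$ by $(t_iw)(s)=w(st_i)$; thus $t_i[u,\eta]=[t_iu,\eta]$.

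We claim that $[x,y]$ lies in the closure of $\sum_it_iW(\varphi_i)$ for the seminorm. Otherwise the Hahn--Banach theorem and Lemma~\ref{dual} give a term $s$ with $[x,y](s)\neq0$ and $w(st_i)=0$ for all $i$ and all $w\in W(\varphi_i)$. Since $D(\varphi_i)$ is weakly closed, $st_i\in D(\varphi_i)$ for all $i$. By (Join), applied to each block of $s$, we get $s\in D(\varphi)$. This contradicts $[x,y]\in W(\varphi)$.

We can therefore write
$$\textstyle[x,y]=\sum_i[t_iu_i,\eta_i]+[z,\zeta],$$
where the sum is finite, $[u_i,\eta_i]\in W(\varphi_i)$, and both $\|z\|$ and $\|\zeta\|$ are less than $\eps/2$. By multiplying $u_i$ by a large scalar and dividing $\eta_i$ by it, we arrange that $\sum_i\|\eta_i\|<\eps/2$. Let $E'$ be the direct sum of the modules carrying the pairs $(u_i,\eta_i)$ and $(z,\zeta)$, with one summand for each pair. On $E\oplus E'$ put
$$\textstyle y'=y+\sum_i\eta_i+\zeta,\qquad v=x-\sum_it_iu_i-z.$$
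Move each $y_b$ to the corresponding block of $y'$. Add each $u_i$ with label $\varphi_i$, and each coordinate of $v$ with label $\bot$.

An old vector has the same coefficient with $y'$ as with $y$. We also have $[u_i,y']=[u_i,\eta_i]\in W(\varphi_i)$, and
$$\textstyle[v,y']=[x,y]-\sum_i[t_iu_i,\eta_i]-[z,\zeta]=0,$$
so each coordinate of $v$ has zero coefficient with $y'$. Hence~\eqref{orth} holds. Finally, $\|y'-y\|<\eps$ and $x-\sum_it_iu_i-v=z$.

$(2)$. We exchange the roles of vectors and covectors. Concatenate all the vectors, with labels $\chi_1,\dots,\chi_r$, to one vector $x$. Put $D'(\alpha)=\prod_aD(\chi_a,\alpha)$, and let $W'(\alpha)$ consist of the coefficients which vanish on it. Define $(wt_i)(s)=w(t_is)$. By (Meet), a term $s$ with $t_is\in D'(\psi_i)$ for all $i$ lies in $D'(\psi)$. As above, it follows that $[x,y]$ is in the closure of $\sum_iW'(\psi_i)t_i$. Thus
$$\textstyle[x,y]=\sum_i[u_i,\eta_it_i]+[z,\zeta],$$
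with $[u_i,\eta_i]\in W'(\psi_i)$ and with each of $\|z\|$, $\|\zeta\|$, $\sum_i\|u_i\|$ less than $\eps/2$. On the direct sum, move $x$ to $x'=x+\sum_iu_i+z$. Add each $\eta_i$ with label $\psi_i$, and the coordinates of $\nu=y-\sum_i\eta_it_i-\zeta$ with label $\top$. The coefficients with old covectors are unchanged, while $[x',\eta_i]\in W'(\psi_i)$ and $[x',\nu]=0$. So this is the required extension.
\end{proof}

The witnesses $u_i$ in (1) can have very large norm, and need not converge as $\eps$ tends to zero. This is where we use that the quantifier takes a closure.

\begin{lemma}\label{distance}
Consider a finite configuration on $E$, an $n$-ary $\varphi\in\Phi$, a vector $h\in E^n$, and $\eps>0$. One can add to the configuration a vector $x$ and a covector $y$, both labelled $\varphi$, such that
$$\|y\|<2\qquad\text{and}\qquad\|h-x\|<|\langle h,y\rangle|+\eps.$$
\end{lemma}
\begin{proof}
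Let $X\subseteq E^n$ be the span of all $tu$, where $u$ is a vector of the configuration with some label $\alpha$, and $t\in D(\alpha,\varphi)$. Let $d$ be the distance from $h$ to $X$. Choose $x\in X$ with $\|h-x\|<d+\eps$, and $y$ annihilating $X$ with $\|y\|\leq1$ and $\langle h,y\rangle=d$.

Condition~\eqref{orth} holds between the old vectors and $y$ by the definition of $X$, and between $x$ and the old covectors by (Cut). It holds between $x$ and $y$ because, again by (Cut), $D(\varphi,\varphi)$ maps $X$ into itself.
\end{proof}

\begin{theo}\label{refl}
Under Assumption~\ref{class}, the following are equivalent for a countable theory $\TT$ and a sequent $\sigma$ over $\hL$:
\begin{enumerate}
\item $\sigma$ is derivable from $\TT$, with {\rm(Lim)}, using only their subformulas;
\item $\sigma$ is derivable from $\TT$ with {\rm(Lim)};
\item $\sigma$ holds in every model of $\TT$ whose underlying module is in $\ck$.
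\end{enumerate}
\end{theo}
\begin{proof}
We have already seen that the rules are sound, so only $(3)\Rightarrow(1)$ needs proof. Let $\sigma$ be $\varphi_0\vdash_{t_0}\psi_0$, and suppose that $t_0\notin D(\varphi_0,\psi_0)$. Some coefficient $[x_0,y_0]$, on a module $E_0\in\ck$, vanishes on $D(\varphi_0,\psi_0)$ and takes the value $1$ at $t_0$. Labelling $x_0$ by $\varphi_0$ and $y_0$ by $\psi_0$ gives a configuration. We record the inequality $|\langle t_0x_0,y_0\rangle|>1/2$.

We build finite configurations on modules $E_0\subseteq E_1\subseteq\cdots$, performing one task at each stage. For each integer $j\geq1$ there is a task for:
\begin{itemize}
\item each vector labelled by a join, to which we apply Lemma~\ref{steps}(1);
\item each covector labelled by a meet, to which we apply Lemma~\ref{steps}(2);
\item each $n$-ary $\varphi\in\Phi$ and each $h$ in a fixed countable dense subset of some $E_k^n$, to which we apply Lemma~\ref{distance}.
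\end{itemize}
Each stage creates countably many tasks, so a diagonal enumeration performs them all. At stage $k$ we apply the relevant lemma to the current configuration with $\eps\leq\min(1/j,2^{-k})$, and we record its conclusion with $1/j$ in place of $\eps$. We take $\eps$ so small that all inequalities recorded earlier survive every $\eps$-extension. This is possible because they are strict and finite in number, and the terms in them are uniformly bounded on $\ck$.

Let $E\in\ck$ be the $\ell_2$-sum of $E_0$ and all the added summands. The successive values of each vector and covector converge in norm. The limits form a configuration on $E$, and satisfy the non-strict versions of all recorded inequalities. For an $n$-ary $\varphi\in\Phi$, let $H_\varphi\subseteq E^n$ be the closed span of the vectors labelled $\varphi$. We establish four properties.

(a) {\em $H_\varphi$ is the common kernel of the covectors labelled $\varphi$.} One inclusion follows from~\eqref{orth} and (Id). Conversely, let $z$ be in the common kernel and let $j\geq1$. Choose $h$ in one of the dense sets with $\|z-h\|<1/j$. The task for $\varphi$, $h$ and $j$ gives $x$ and $y$ labelled $\varphi$ with $\|y\|\leq2$ and
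$$\|h-x\|\leq|\langle h-z,y\rangle|+1/j\leq3/j.$$
So $z$ is within $4/j$ of $H_\varphi$ for every $j$.

(b) {\em If $t\in D(\varphi,\psi)$, then $tH_\varphi\subseteq H_\psi$.} This follows from (a) and~\eqref{orth}. By (Join) and (Meet) for empty families, $D(\bot,\varphi)$ and $D(\varphi,\top)$ contain all terms of the appropriate size. Hence $H_\bot\subseteq H_\top$ are submodules of $E$, and $H_\bot^n\subseteq H_\varphi\subseteq H_\top^n$ for each $n$-ary $\varphi$.

(c) {\em If $\varphi=\bigvee_i\exists_{t_i}\varphi_i$ is $n$-ary, then $H_\varphi$ is the closure of $H_\bot^n+\sum_it_iH_{\varphi_i}$.} By (Id) and (Join) we have $t_i\in D(\varphi_i,\varphi)$, so by (b) this closure lies in $H_\varphi$. It contains each vector labelled $\varphi$, by the tasks of the first kind.

(d) {\em If $\psi=\bigwedge_i\psi_i(t_i)$ is $m$-ary, then $H_\psi=H_\top^m\cap\bigcap_it_i^{-1}H_{\psi_i}$.} By (Id) and (Meet) we have $t_i\in D(\psi,\psi_i)$, so by (b) the left side lies in the right. An element $z$ of the right side is annihilated by every covector $\sum_i\eta_it_i+\nu$ as in Lemma~\ref{steps}(2). By the tasks of the second kind, each covector labelled $\psi$ is a norm limit of such covectors. So $z\in H_\psi$ by (a).

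Now put $A=H_\top/H_\bot\in\ck$, and write $q\colon H_\top^n\to A^n$ for the quotient maps. They commute with all terms, and they identify the closed subspaces of $A^n$ with the closed subspaces between $H_\bot^n$ and $H_\top^n$. Interpret each relation symbol $R\in\Phi$ as $qH_R$, and the others arbitrarily. By (c), (d) and induction, $\varphi_A=qH_\varphi$ for all $\varphi\in\Phi$. By (b), $A$ is a model of $\TT$. Finally, $x_0\in H_{\varphi_0}$, while $t_0x_0\notin H_{\psi_0}$ since $\langle t_0x_0,y_0\rangle\neq0$. So $\sigma$ fails in $A$.
\end{proof}

\begin{exam}
Let $\Lambda$ be the convolution algebra $\ell_1(\mathbb N)$, with generator $f$, and let $\ck$ consist of all contractions on separable reflexive spaces. Put $\kappa=\bot(1-f)$ and $\rho=\exists_{1-f}\top$; these denote the kernel of $1-f$ and the closure of its range. The Ces\`aro means $c_k$ of $f$ have a weak limit $p\in\hL$ along any non-principal ultrafilter, and $(1-f)p=0$. So $\top\vdash_p\kappa$. Since $1-c_k$ is a multiple of $1-f$, we have $\top\vdash_{1-c_k}\rho$, and (Lim) gives $\top\vdash_{1-p}\rho$. Adding the two terms, we derive the mean ergodic decomposition
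$$\top\vdash\kappa\vee\rho.$$
Theorem~\ref{refl} says that every sequent valid on $\ck$ has a proof of this kind, by algebra and weak limits. The sequent above fails for the shift on $\ell_1$, so reflexivity is needed.
\end{exam}

\section{Completeness and decidability over Banach spaces}

For a finite-dimensional algebra, both the new terms and the rule (Lim) disappear. Derivability has again the meaning of Definition~\ref{rules}.

\begin{theo}\label{ban}
Let $\Lambda$ be finite-dimensional. For a countable theory $\TT$ and a sequent $\sigma$ over $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is derivable from $\TT$ using only their subformulas;
\item $\sigma$ is derivable from $\TT$;
\item $\TT$ entails $\sigma$ in every linear category with images;
\item $\TT$ entails $\sigma$ in Banach spaces;
\item $\TT$ entails $\sigma$ in separable Hilbert spaces.
\end{enumerate}
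For finite $\TT$ and finitary formulas, these conditions can be decided with polynomially many arithmetic operations and zero tests.
\end{theo}

In the last assertion, the input consists of the structure constants of $\Lambda$, together with $\TT$ and $\sigma$ with their matrices written out. So we have an algorithm in the usual sense when the scalars which occur are, say, algebraic numbers.

\begin{proof}
The implication $(2)\Rightarrow(3)$ is Proposition~\ref{sound2}, while $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)\Rightarrow(5)$ are immediate.

$(5)\Rightarrow(1)$. Let $L$ be the left module $\Lambda$ with some inner product, and give $\Lambda$ the operator norm of its action on $L$. Let $\ck$ consist of the separable Hilbert spaces with a unital contractive action. It satisfies Assumption~\ref{class} and contains $L$. Given $m\in\hL$, put $\lambda=m_L(1)$. For $x\in E\in\ck$, the map $\mu\mapsto\mu x$ is a bounded module map $L\to E$, so $m_Ex=\lambda x$. Since $L$ is faithful, $\hL=\Lambda$. The terms $n\to m$ then form a finite-dimensional Hausdorff topological vector space, in which every linear subspace is closed. Hence a set of sequents closed under (Lin) is closed under (Lim), and Theorem~\ref{refl} gives (1).

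For the last assertion, suppose that there are $N$ subformulas, of arity at most $r$. We compute bases of the spaces $D(\varphi,\psi)$. Start from the spans of the terms supplied by $\TT$ and (Id). In each round, enlarge the current spaces by (Cut) and by both directions of (Meet) and (Join), taking spans. For (Cut) it is enough to multiply basis elements, and the other rules require images and solutions of linear systems. So a round takes polynomially many operations. Each round but the last increases the sum of the dimensions, which is at most $N^2r^2\dim\Lambda$. At the end we test whether the term of $\sigma$ lies in the corresponding space.
\end{proof}

It follows that Hilbert space can imitate any linear structure, whether or not that structure obeys the Frobenius law.

\begin{coro}
Let $\Lambda$ be finite-dimensional, let $A$ be a structure in a linear category with images, and let $\Sigma$ be a countable set of sequents. Some structure on a separable Hilbert space satisfies exactly the same members of $\Sigma$ as $A$.
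\end{coro}
\begin{proof}
Let $\TT$ consist of the members of $\Sigma$ which hold in $A$. Each other member fails in a model of $\TT$ belonging to the class $\ck$ of the preceding proof. Take the $\ell_2$-sum of these models. By induction, the interpretation of a formula in the sum is the $\ell_2$-sum of its interpretations in the summands. So a sequent holds in the sum exactly when it holds in every summand.
\end{proof}

\begin{exam}\label{diagrams}
Take a finite quiver without oriented cycles, with some commutativity and zero relations, and let $\Lambda$ be its path algebra modulo these. A $\Lambda$-module is a diagram of that shape. For arrows $f\colon a\to b$ and $g\colon b\to c$, the assertions that $f$ is injective, that $f$ has dense range, and that $\ker g$ is the closure of the range of $f$ are expressed by sequents; the vertex $b$ is described by $e_bx=x$, where $e_b$ is its idempotent. So it is decidable whether a diagram lemma with such hypotheses and conclusion holds for Banach spaces. If it holds, it has a formal proof valid in all linear categories with images. If it does not, there is a counterexample made of separable Hilbert spaces and bounded operators.
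\end{exam}

\begin{rem}\label{exact}
In vector spaces, where no closures are taken, entailment is undecidable already for $\Lambda=\CC$. Take a finite monoid presentation of a group with unsolvable word problem, and a binary symbol $R_g$ for each generator. The sequents $\top\vdash(\exists y)R_g(x,y)$ and $R_g(0,y)\vdash y=0$ make $R_g$ the graph of an operator, and each equation between words is then expressed by a sequent. The regular representation shows that the defining equations entail exactly the equations true in the group. Over $\Ban$ the same axioms only describe closed, densely defined operators.
\end{rem}

\section{Compactness}\label{compact}

A finite derivation uses finitely many axioms, so Theorems~\ref{met} and~\ref{ban} have the following consequence.

\begin{coro}\label{comp}
If $\TT$ entails $\sigma$, then so does a finite subset of $\TT$, in each of the following cases:
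\begin{enumerate}
\item over $\Met$ or $\CMet$, for regular theories of any size in a relational language with finite discrete arities;
\item over $\Ban$, for countable theories and finitary formulas over a finite-dimensional algebra.
\end{enumerate}
\end{coro}

We conclude by showing that the restrictions on the algebra, on the arities and on the size of the theory are all necessary in (2). They are therefore necessary for the completeness of any sound finitary calculus.

\begin{propo}
Compactness over $\Ban$ fails for countable regular theories:
\begin{enumerate}
\item of Banach modules over any infinite-dimensional unital Banach algebra $X$;
\item in the language with one relation symbol of any infinite-dimensional arity $X$.
\end{enumerate}
\end{propo}
\begin{proof}
Choose linearly independent unit vectors $a_1,a_2,\dots$ in $X$. By Baire's theorem their span is not closed, so its closure contains a unit vector $a$ outside the span.

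$(1)$. For unary symbols $R$ and $S$, the sequents $R(x)\vdash S(a_kx)$ entail $R(x)\vdash S(ax)$. The first $k$ of them do not: take the module $X$, with $R$ spanned by $1$ and $S$ by $a_1,\dots,a_k$.

$(2)$. For $R$ of arity $X$, the sequents $R(x)\vdash x(a_k)=0$ entail $R(x)\vdash x(a)=0$. The first $k$ of them do not: take the space $\CC$, with $R\subseteq X^*$ the annihilator of $a_1,\dots,a_k$.
\end{proof}

\begin{propo}
For $\Lambda=\CC$, there is a finitary theory of size $\aleph_1$ which entails, in Banach spaces, a finitary sequent not entailed by any countable subtheory.
\end{propo}
\begin{proof}
For each $\beta<\omega_1$, choose an injection $e_\beta$ from $\beta$ to the positive integers. Take unary symbols $Q$, $P$, $P_\alpha$ and binary symbols $R_\beta$, for $\alpha,\beta<\omega_1$. The theory $\TT$ consists of:
\begin{enumerate}
\item[(i)] $\top\vdash P\vee P_\alpha$;
\item[(ii)] $P(x)\vdash R_\beta(x,0)$, and $P_\alpha(x)\vdash R_\beta(x,x/e_\beta(\alpha))$ for $\alpha<\beta$;
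\item[(iii)] $Q(x)\wedge R_\beta(x,y)\vdash x=0$.
\end{enumerate}
Let $\sigma$ be $Q(x)\vdash x=0$.

Let $A$ be a model and $x\in Q_A$. By (i), for every $z\in A$, $k\geq1$ and $\alpha<\omega_1$ we can choose a decomposition
$$z=u+v+z',\qquad u\in P_A,\quad v\in(P_\alpha)_A,\quad\|z'\|<2^{-k}.$$
As $\omega_1$ is uncountable, there is a countably infinite set $I(z,k)$ of indices $\alpha$ on which $\|v\|$ is bounded. Let $Z$ be the least set which contains $x$ and, with each $z$, contains the remainders $z'$ for all $k$ and all $\alpha\in I(z,k)$. It is countable, so some $\beta<\omega_1$ lies above all the sets $I(z,k)$ with $z\in Z$.

Since $e_\beta$ is unbounded on each of these sets, for $z\in Z$ and $k\geq1$ we can pick $\alpha\in I(z,k)$ so that $y=v/e_\beta(\alpha)$ has norm less than $2^{-k}$. By (ii) we have $(z-z',y)\in(R_\beta)_A$. Iterating from $z_0=x$, we obtain $z_k\in Z$ and $y_k\in A$, both of norm less than $2^{-k}$, with $(z_{k-1}-z_k,y_k)\in(R_\beta)_A$ for $k\geq1$. These pairs sum to $(x,\sum_ky_k)$, which thus lies in $(R_\beta)_A$. By (iii), $x=0$. So $\TT$ entails $\sigma$.

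By Corollary~\ref{comp} it remains to refute $\sigma$ in a model of a given finite subtheory. Let $F$ be a non-empty finite set containing the indices $\alpha$ which occur in it. Let $S$ be a bounded operator on $\ell_2$ with dense range, and $w$ a vector outside its range. On $A=\ell_2^F\oplus\ell_2$ put
$$P_A=\ell_2^F\oplus0,\qquad(P_\alpha)_A=\{(\iota_\alpha l,Sl):l\in\ell_2\},\qquad Q_A=\CC(0,w),$$
where $\iota_\alpha$ is the inclusion of the coordinate $\alpha\in F$. Let $(R_\beta)_A$ consist of the pairs $((a,b),(a',b'))$ with
$$b=\sum_{\alpha\in F,\ \alpha<\beta}e_\beta(\alpha)\,Sa'_\alpha.$$
All these subspaces are closed. For $\alpha\in F$, axiom (i) holds because $S$ has dense range, and (ii) holds by substitution. Axiom (iii) holds because $w$ is not in the range of $S$. Since $Q_A\neq0$, the sequent $\sigma$ fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} C. Beeri and M. Y. Vardi, \emph{The implication problem for data dependencies}, in: Automata, Languages and Programming, Lecture Notes in Comput. Sci. 115, Springer, 1981, 73--85.

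\bibitem{C} S. S. Cosmadakis, \emph{The word and generator problems for lattices}, Inform. and Comput. 77 (1988), 192--217.

\bibitem{D} M. Daws, \emph{Dual Banach algebras: representations and injectivity}, Studia Math. 178 (2007), 231--275.

\bibitem{E} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{F} T. Fritz, \emph{Quantum logic is undecidable}, arXiv:1607.05870.

\bibitem{GT} N. Gambino and G. Tendas, \emph{Isoregular theories, accessible 2-categories, and free constructions}, arXiv:2606.26717.

\bibitem{GM} S. Ghilardi and J. Marqu\`es, \emph{A completeness theorem for topological doctrines}, arXiv:2507.20768.

\bibitem{H} W. Hodges, \emph{Building Models by Games}, Cambridge University Press, 1985.

\bibitem{KT} M. Kamsma and G. Tendas, \emph{The compactness theorem for enriched logic}, arXiv:2610.23278.

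\bibitem{LT} S. Lack and G. Tendas, \emph{Enriched regular theories}, J. Pure Appl. Algebra 224 (2020); arXiv:1907.02301.

\bibitem{Li} L. Lipshitz, \emph{The undecidability of the word problems for projective geometries and modular lattices}, Trans. Amer. Math. Soc. 193 (1974), 171--180.

\bibitem{MT} J. C. C. McKinsey and A. Tarski, \emph{The algebra of topology}, Ann. of Math. 45 (1944), 141--191.

\bibitem{RT} J. Rosick\'y and G. Tendas, \emph{Enriched concepts of regular logic}, arXiv:2406.12617.

\bibitem{RT2} J. Rosick\'y and G. Tendas, \emph{Enriched positive logic}, arXiv:2509.20019.

\bibitem{S} Th. Skolem, \emph{Logisch-kombinatorische Untersuchungen \"uber die Erf\"ullbarkeit oder Beweisbarkeit mathematischer S\"atze nebst einem Theoreme \"uber dichte Mengen}, Videnskapsselskapets Skrifter I, Mat.-naturv. Klasse (1920), no.~4.

\end{thebibliography}

\end{document}
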